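\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,times}

\title{Complete $\omega$-powers of one-counter languages\\ for all hyperarithmetical Wadge degrees,\\ and the supremum of their Borel ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\bS}{{\bf\Sigma}^0}
\newcommand{\bP}{{\bf\Pi}^0}
\newcommand{\lS}{{\it\Sigma}}
\newcommand{\lP}{{\it\Pi}}
\newcommand{\lD}{{\it\Delta}}
\newcommand{\lw}{\leq_W}
\newcommand{\ck}{\omega_1^{\rm CK}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\DOCL}{{\it DOCL}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\one}{{\bf 1}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}
\newcommand{\ec}{\hfill$\diamond$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

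\begin{document}
\maketitle

\noindent{\bf Abstract.} We show that every hyperarithmetical subset of the Cantor space is Wadge equivalent to the $\om$-power of a language accepted by a deterministic real-time one-counter automaton. In particular, such $\om$-powers can be $\bS_\xi$-complete or $\bP_\xi$-complete for any recursive ordinal $\xi\geq 1$. Their Borel Wadge degrees are exactly those of the $\om$-powers of effectively analytic languages. Their Borel ranks have supremum $\delta^1_2$, and omit cofinally many ordinals below $\delta^1_2$.\medskip

\noindent{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 03D05, 68Q45.

\noindent{\it Keywords and phrases.} Borel rank, $\om$-power, one-counter automaton, Wadge degree.

\section{Introduction}

Let $L$ be a set of finite words over a finite alphabet $\Si$. Its $\om$-{\bf power} is
$$L^\infty:=\{w_0w_1\ldots\in\Si^\om\mid\forall i\in\om~~w_i\in L\}.$$
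Regular and context-free $\om$-languages are built from sets of this form. These sets are analytic, and Niwinski, Simonnet and Staiger asked which topological complexities they can have. This article deals with the case where $L$ is accepted by a one-counter automaton.\medskip

Finkel found context-free languages with $\bP_n$-complete $\om$-powers \cite{F01}, and a one-counter language with a non-Borel $\om$-power \cite{F03}. Duparc and Finkel gave a context-free example of infinite Borel rank \cite{DF}. Finkel and Lecomte proved that all the classes $\bS_\xi$ and $\bP_\xi$, and some other Wadge classes, have complete $\om$-powers. For $\bS_\xi$ and $\bP_\xi$, their languages are recursive when $\xi$ is below the first non-recursive ordinal $\ck$ \cite{FL07,FL09}. Vishnikin recently obtained an $\om$-power of infinite rank in the difference hierarchy of open sets \cite{V}.\medskip

For one-counter languages, Finkel and Lecomte obtained the classes $\bS_n$ and $\bP_n$ with $n$ finite \cite{FL20}. Duparc, Finkel and Lecomte added the classes of differences $D_{2n-1}(\bP_k)$, with $n$ and $k$ finite, and a conditional result for $\check D_{2n}(\bP_k)$ \cite{DFL}. Both articles suggest that all recursive ranks should occur. We confirm this. We denote by $\DOCL$ the class of languages accepted by deterministic real-time one-counter automata.

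\begin{thm}\label{rec}
Let $1\leq\xi<\ck$. There are $P_\xi,S_\xi\in\DOCL$ such that $P_\xi^\infty$ is $\bP_\xi$-complete and $S_\xi^\infty$ is $\bS_\xi$-complete. Automata for these languages can be computed from a notation for $\xi$.
\end{thm}

The method is not limited to Borel classes. Below, italic letters denote the effective classes. Thus every recursive language, and in particular every context-free language, is $\lS^1_1$.

\begin{thm}\label{wadge}
(a) Every $\lD^1_1$ set $A\subseteq\Si^\om$ is Wadge equivalent to $L^\infty$ for some $L\in\DOCL$.\smallskip

(b) If $W$ is a $\lS^1_1$ language and $W^\infty$ is Borel, then $W^\infty$ is Wadge equivalent to $L^\infty$ for some $L\in\DOCL$.\smallskip

(c) Every Borel set $A\subseteq\Si^\om$ is Wadge equivalent to an $\om$-power.
\end{thm}

Part (a) gives complete $\om$-powers for all the classes $D_n(\bP_k)$ and $\check D_n(\bP_k)$, with no hypothesis. By (b), one-counter, context-free and recursive languages all yield the same Borel Wadge degrees.\medskip

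It is natural to try to replace $\lD^1_1$ with $\lS^1_1$ in (a). Indeed, Finkel proved that the $\om$-languages of B\"uchi one-counter automata have the same Wadge degrees as the $\lS^1_1$ sets \cite{F06}. Kechris, Marker and Sami \cite{KMS} showed that the supremum of the ranks of the Borel $\lS^1_1$ sets is an ordinal $\gamma^1_2$, strictly larger than the first ordinal $\delta^1_2$ without a $\lD^1_2$ code. It was suggested in \cite{FL07} that $\om$-powers of one-counter languages have ranks up to $\gamma^1_2$, and \cite{DFL} asks whether one of them has a non-recursive rank. We answer this question positively, but we refute the suggestion, and hence the extension of (a) to Borel $\lS^1_1$ sets.

\begin{thm}\label{ranks}
(a) If $W$ is a $\lS^1_1$ language and $W^\infty$ is Borel, then the rank of $W^\infty$ is less than $\delta^1_2$.\smallskip

(b) For $\xi=\ck$, and for cofinally many $\xi<\delta^1_2$, there are $P_\xi,S_\xi\in\DOCL$ such that $P_\xi^\infty$ is $\bP_\xi$-complete and $S_\xi^\infty$ is $\bS_\xi$-complete.\smallskip

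(c) For cofinally many $\xi<\delta^1_2$, no $\om$-power of a $\lS^1_1$ language has Borel rank $\xi$.
\end{thm}

Sections 2 and 3 contain what we need about automata and topology. In Section 4 we represent sets by infinite paths in graphs, and in Section 5 we turn such representations into $\om$-powers. Theorems \ref{rec} and \ref{wadge} are proved in Section 6, and Theorem \ref{ranks} in Sections 7 and 8.\medskip

We work in ZFC. We do not obtain an explicit list of the non-recursive ranks which occur, and we do not study the Wadge degrees of non-Borel $\om$-powers.

\section{Automata}

Alphabets are finite and have at least two letters. We write $\lambda$ for the empty word, $|w|$ for the length of $w$, $x|n$ for the prefix of length $n$ of $x$, and $u\subseteq x$ when $u$ is a prefix of $x$.

\begin{defi}
A $k$-{\bf counter machine} consists of a finite set $Q$ of states and a set $\Delta$ of transitions $\delta=(q,e,q',l)$, where $q,q'\in Q$, $e\in\{0,1\}^k$, $l\in\{-1,0,1\}^k$, and $l_i\geq 0$ whenever $e_i=0$. We write $l_i(\delta)$ for $l_i$. The transition $\delta$ {\bf applies} to $(n_1,\ldots,n_k)\in\om^k$ if $e_i=0\Leftrightarrow n_i=0$ for each $i$. It then leads from the configuration $(q,n_1,\ldots,n_k)$ to $(q',n_1+l_1,\ldots,n_k+l_k)$.\smallskip

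A {\bf real-time one-counter automaton} is defined in the same way, with $k=1$, except that each transition also carries an input letter, and that an initial state and final states are given. It accepts the words labelling a run from the initial state, with counter zero, to a final state. It is {\bf deterministic} if there is at most one transition for each state, letter and value of $e$.
\end{defi}

We use Minsky's theorem \cite{Mi}: from an index of a recursive function, one can construct a deterministic counter machine computing it.

\section{Topology}

Our references are \cite{K} for the classical theory and \cite{Mo} for the effective one. The cylinders $N_u:=\{x\in\Si^\om\mid u\subseteq x\}$ generate the topology of $\Si^\om$. The {\bf rank} of a Borel set is the least $\xi\geq1$ such that it is in $\bS_\xi\cup\bP_\xi$. We write $A\lw B$, and say that $A$ {\bf reduces} to $B$, if $A=f^{-1}(B)$ for some continuous map $f$ between the ambient spaces. Two sets are {\bf Wadge equivalent} if each reduces to the other. A set is ${\bf\Gamma}$-{\bf hard} if all sets in ${\bf\Gamma}$ reduce to it, and ${\bf\Gamma}$-{\bf complete} if it also belongs to ${\bf\Gamma}$.\medskip

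Borel games are determined, and $\lw$ is well-founded on the Borel sets \cite[20.5, 21.15]{K}. A Borel set which is not in $\bS_\xi$ is $\bP_\xi$-hard, and dually \cite[22.10]{K}. We call this last fact Wadge's lemma.\medskip

A {\bf Borel code} is a nonempty well-founded tree $T\subseteq\om^{<\om}$ in which each node $\tau$ either is a leaf, labelled with a clopen set $P_\tau$, or has all its successors $\tau n$ in $T$. In the second case, we set $P_\tau:=\bigcap_n\neg P_{\tau n}$. The set coded by $T$ is $P_\lambda$. Leaves have rank $0$, so that the $\bP_\xi$ sets are those with a code of rank at most $\xi$. We write $\WO$ for the set of codes of countable well-orders, and $|v|$ for the order type of $v\in\WO$. Recall that $\lD^1_1$ sets have recursive rank, and that every nonempty $\lS^1_2$ set of reals has a $\lD^1_2$ element (the basis theorem).

\begin{thm}[Louveau \cite{Lo}]\label{louveau}
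Let $z$ be a real, $\xi\geq1$ be an ordinal recursive in $z$, and $X,X'$ be $\lS^1_1(z)$ sets. If some $\bP_\xi$ set contains $X$ and is disjoint from $X'$, then some such set has a $\lD^1_1(z)$ code of rank at most $\xi$.
\end{thm}

We call a set {\bf simple} if it is a finite Boolean combination of open sets. The next two lemmas belong to the folklore of the Wadge hierarchy (see \cite{W,D}). We include their proofs.

\begin{lem}\label{absorb}
Let $A\subseteq\Si^\om$ be Borel and not simple. If $X\lw A$ and $O$ is open, then $X\cup O\lw A$.
\end{lem}

\proo Let $*$ be a new letter, and let $A^+\subseteq(\Si\cup\{*\})^\om$ be the union of $A$ and of the set of words containing $*$. Let $g$ reduce $X$ to $A$. Replacing the $n$th letter of $g(\gamma)$ with $*$ whenever $N_{\gamma|n}\subseteq O$, we reduce $X\cup O$ to $A^+$. So it suffices to prove that $A^+\lw A$.

Players I and II alternately choose the letters of $x\in(\Si\cup\{*\})^\om$ and $y\in\Si^\om$, and II wins if $x\in A^+\Leftrightarrow y\in A$. A winning strategy for II gives the desired reduction. Otherwise I has a winning strategy. It defines a map $f$ such that $f(y)|(n+1)$ depends only on $y|n$, and $f(y)\in A^+\Leftrightarrow y\notin A$. Set $F_0:=\Si^\om$ and $F_{n+1}:=f^{-1}(F_n)$. These compact sets decrease. If their intersection were nonempty, then the contraction $f$ would have a fixed point $y$ in it, and $y\in A\Leftrightarrow y\notin A$. So some $F_n$ is empty. By induction, $F_n\setminus F_{n+1}$ is disjoint from $A$ if $n$ is even, and contained in $A$ if $n$ is odd. Thus $A$ is simple, a contradiction.\ep

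We say that $B\subseteq\Si^\om$ is {\bf pointed} at $p\in\Si^\om$ if $\emptyset\neq B\neq\Si^\om$ and, for each $n$, there is a reduction of $B$ to itself with range in $N_{p|n}$.

\begin{lem}\label{pieces}
Let $A\subseteq\Si^\om$ be Borel and not simple. There are a finite partition $(N_{u_c})_{c\in C}$ of $\Si^\om$ and pointed sets $B_c\subseteq\Si^\om$ such that $A\cap N_{u_c}\lw B_c\lw A$. If $A$ is $\lD^1_1$, then so are the $B_c$'s.
\end{lem}

\proo Set $A_u:=\{y\mid uy\in A\}$, so that $A_v\lw A_u$ if $u\subseteq v$. By well-foundedness, each $x$ can be written $up$ in such a way that $A_u\lw A_{u(p|n)}$ for all $n$. Finitely many of the resulting cylinders $N_u$ cover $\Si^\om$, and the maximal ones among them form a partition. If $\emptyset\neq A_{u_c}\neq\Si^\om$, then $B_c:=A_{u_c}$ is pointed at the corresponding $p$. Otherwise $A\cap N_{u_c}$ is clopen, and we take $B_c:=\{aaa\ldots\}$, where $a\in\Si$. This set is pointed at its only element, and reduces to $A$ by Wadge's lemma.\ep

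\section{Systems and their residuals}

If $w\in L$, then $wL^\infty\subseteq L^\infty$. So, when the factorizations of a word simulate a search for a witness, the $\om$-power also records the outcome of this search from each intermediate stage. The following notion keeps track of these stages.

\begin{defi}
Let $C$ be a finite set of {\bf colours}, and $V:=C\times\om$ be the set of {\bf vertices}. A {\bf system} is a set $R\subseteq V\times\Si^{<\om}\times V$. For $x\in\Si^\om$, the directed graph ${\cal G}_x$ has an edge from $s$ to $t$ if $(s,u,t)\in R$ for some $u\subseteq x$. The {\bf residual} at $s$ is
$$R_s:=\{x\in\Si^\om\mid{\cal G}_x\mbox{ has an infinite path starting at }s\}.$$
A path may repeat vertices. If $s=(c,i)$, then we say that $R_s$ has colour $c$.
\end{defi}

We freely code finite objects by integers, and write r.e.\ for recursively enumerable.

\begin{lem}\label{re}
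For each $\lS^1_1$ system $R$, there is an r.e.\ system $R'$ with the same nonempty residuals in each colour.
\end{lem}

\proo Choose uniformly recursive trees $T_r$ on $\om$ such that $r\in R$ if and only if $T_r$ has an infinite branch. A vertex of $R'$ is a pair $(s,\ell)$, where $s\in V$ and $\ell$ is a finite list of pairs $(r,\tau)$ with $r\in V\times\Si^{<\om}\times V$ and $\tau\in\om^{<\om}$. It has the colour of $s$. We put $\big((s,\ell),u,(t,\ell')\big)$ in $R'$ when $\ell'$ is obtained from $\ell$ by extending each $\tau$ by one term and then appending $\big((s,u,t),\lambda\big)$, and when $\tau\in T_r$ for each pair $(r,\tau)$ of $\ell'$.

An infinite path builds a branch through $T_r$ for each triple $r$ that it lists, so all these triples are in $R$. Conversely, given such branches, a path for $R$ lifts to $R'$. Hence $R'_{(s,\ell)}=R_s$ if, for each $(r,\tau)$ in $\ell$, $\tau$ extends to an infinite branch of $T_r$. This is the case if $\ell$ is empty. Otherwise $R'_{(s,\ell)}=\emptyset$.\ep

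It is convenient to allow countable conjunctions as well.

\begin{defi}
A {\bf scheme} is a family of open sets $U_{\nu,i,\mu}\subseteq\Si^\om$, where $i\in\om$ and $\nu,\mu$ range over a recursive set of {\bf nodes}. It is {\bf effective} if these sets are unions of uniformly r.e.\ families of cylinders. A set $S$ of nodes is $x$-{\bf closed} if
$$\forall\nu\in S~~\forall i\in\om~~\exists\mu\in S~~x\in U_{\nu,i,\mu}.$$
The {\bf value} of $\nu$ is $X_\nu:=\{x\mid\nu\mbox{ belongs to an $x$-closed set}\}$.
\end{defi}

The union of all the $x$-closed sets is $x$-closed, and therefore
$$X_\nu=\bigcap_i\,\bigcup_\mu\,(U_{\nu,i,\mu}\cap X_\mu).$$
We specify a scheme by writing these equations. An open set may appear alone in a union, since we can add a node with value $\Si^\om$.

\begin{lem}\label{scheme}
Given a scheme, there is a system with one colour whose residuals are exactly the finite intersections of values. If the scheme is effective (relative to a real $z$), then the system is r.e.\ (in $z$), uniformly.
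\end{lem}

\proo The vertices are the pairs $(S,n)$, where $S$ is a finite set of nodes and $n\in\om$. The graph ${\cal G}_x$ has an edge from $(S,n)$ to $(S',n+1)$ if $S\subseteq S'$ and
$$\forall\nu\in S~~\forall i\leq n~~\exists\mu\in S'~~x\in U_{\nu,i,\mu}.$$
This is an open condition on $x$. The union of the sets along an infinite path is $x$-closed. Conversely, a path can always be continued inside a given $x$-closed set. So the residual at $(S,n)$ is $\bigcap_{\nu\in S}X_\nu$.\ep

\begin{prop}\label{hered}
Let $B$ be a Borel set with $\emptyset\neq B\neq\Si^\om$. Then $B$ is a residual of a system with one colour, all of whose residuals reduce to $B$. If $B$ is $\lD^1_1$, then the system can be taken $\lD^1_1$.
\end{prop}

\proo Let $\xi$ be least such that $B\in\bS_\xi$. Let $T$ be a code of rank at most $\xi$ for $\neg B$, whose root is not a leaf. Then $B=\bigcup_nP_{(n)}$. If $B$ is $\lD^1_1$, then we take $T$ in $\lD^1_1$, by Theorem \ref{louveau}.

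We define a scheme with nodes in $\om^{<\om}$. Let $\tau\in T\setminus\{\lambda\}$. If $\tau$ is a leaf, then its equation is $X_\tau=P_\tau$. Otherwise it is $X_\tau=\bigcap_iZ_{\tau i}$, where $Z_{\tau i}$ stands for the clopen set $\neg P_{\tau i}$ if $\tau i$ is a leaf, and for $\bigcup_jX_{\tau ij}$ if not. The other sequences get the empty value. By induction on the rank, $X_\tau=P_\tau$ for $\tau\in T\setminus\{\lambda\}$.

A finite intersection of values is either clopen, or in $\bP_\eta$ for some $1\leq\eta<\xi$. In both cases it reduces to $B$, in the second one by Wadge's lemma and the minimality of $\xi$. We take the system of Lemma \ref{scheme}, and add one vertex having, for every $x$, an edge to each of the vertices $(\{(n)\},0)$. Its residual is $B$.\ep

\section{From systems to $\om$-powers}

The following is our main technical result.

\begin{prop}\label{main}
Let $A$ be Borel and not simple, and let $R$ be a system. Assume that, for each colour $c$, there is a set $B_c\lw A$, pointed at some $p_c$, to which all residuals of colour $c$ reduce. Then there is a language $L$ such that
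$$R_s\lw L^\infty\lw A\quad\mbox{for each vertex }s.$$
If $R$ is $\lS^1_1$, then we can take $L\in\DOCL$. If $R$ is r.e., then an automaton for $L$ can be computed from an index of $R$ and the set $C^+:=\{c\in C\mid p_c\in B_c\}$.
\end{prop}

The relevant infinite words will describe the computation of a machine which lists the edges of some ${\cal G}_x$. A factor will run from the target of one edge to the source of a later edge, and its counter will check that these two vertices are equal. Detecting faulty computations with a weak automaton is a classical idea \cite{Ht}, used for $\om$-languages in \cite{F06}. Adding words in order to hide the faulty codes is an idea of \cite{FL09,FL20}. Here we arrange that the hidden set is open, which is what preserves the exact Wadge degree.\medskip

\proo By Lemma \ref{re}, and since $\emptyset\lw B_c$, the $\lS^1_1$ case follows from the r.e.\ case. We assume that $R$ is r.e., and treat arbitrary systems at the end.\medskip

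\noindent{\bf The machine.} Fix a recursive list $(s_n,t_n)_{n\in\om}$ of $V^2$ in which each pair appears infinitely often. Call $h\in\Si^{<\om}$ {\bf good} if, for some $u\subseteq h$, the triple $(s_{|h|},u,t_{|h|})$ is enumerated in $R$ within $|h|$ steps. If $x|n$ is good, then $(s_n,t_n)$ is an edge of ${\cal G}_x$, and each edge of ${\cal G}_x$ is obtained in this way for infinitely many $n$.

Fix a recursive bijection between $\om$ and $\Si^{<\om}$. Minsky's theorem provides a $k$-counter machine, with $k\geq3$, having {\bf source states} ${\sf s}_{c,d}$ and {\bf target states} ${\sf t}_d$ for $c,d\in C$, which executes the following loop. We call $h$ the word coded by its third counter.
\begin{enumerate}
\item[(i)] Empty all the counters except the third one.
\item[(ii)] Choose a letter $a\in\Si$, and replace $h$ with $ha$.
\item[(iii)] If $h$ is not good, go to (i). Otherwise write $s_{|h|}=(c,i)$ and $t_{|h|}=(d,j)$. Put $j$ in the first counter and $i$ in the second one, and enter ${\sf s}_{c,d}$. Pass to ${\sf t}_d$ in one step, without changing the counters. From ${\sf t}_d$, go to (i).
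\end{enumerate}
Source and target states are entered only as described in (iii), and the choice of $a$ is the only non-deterministic step. Start the machine in a target state, with arbitrary counter values. Its infinite runs then correspond to the infinite sequences of letters chosen, and along such a run $h$ converges to some $x\in\Si^\om$. Step (iii) displays only edges of ${\cal G}_x$, and displays each of them infinitely often.\medskip

\noindent{\bf The language.} Let $\Delta$ be the set of transitions. Our alphabet is
$$Y:=\{\zero,\one\}\cup\Delta\cup\{\delta_i\mid\delta\in\Delta\wedge1\leq i\leq k\},$$
where $\delta_i$ is a new letter, said to have {\bf index} $i$. A transition leaving ${\sf t}_c$ is a {\bf target letter} of colour $c$. The other elements of $\Delta$ are {\bf free letters}. A {\bf block} is a word
$$w=\delta~\delta_1\zero^{n_1}\one~\delta_2\zero^{n_2}\one\ldots\delta_k\zero^{n_k}\one$$
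such that $\delta$ applies to $(n_1,\ldots,n_k)$. We set $n_i(w):=n_i$. We call $w$ a source block or a target block if $\delta$ leaves a state of that kind.

A {\bf chain} is a finite or infinite concatenation of blocks in which each transition leaves the state entered by the previous one. A finite word is {\bf well-formed} if it is a factor of a chain, which is a regular condition. An infinite word is well-formed if all its prefixes are. Such a word either ends with $\zero^\om$ or has an infinite chain as a suffix. An infinite chain contains infinitely many free letters, since no transition joins two target states.

A {\bf mismatch} is a word of one of the forms
$$\delta_i\zero^n\one\,v\,\delta'_i\zero^m~\mbox{ with }m>n+l_i(\delta),\qquad
\delta_i\zero^n\one\,v\,\delta'_i\zero^m\one~\mbox{ with }m<n+l_i(\delta),$$
where $v$ has no letter of index $i$. The infinite chains containing no mismatch are exactly the codes of the infinite runs of the machine.

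A {\bf path word} is a chain of blocks $w_0\ldots w_r$ such that, for some colours $c,d$, the transition of $w_0$ leaves ${\sf t}_c$, that of $w_r$ leaves ${\sf s}_{c,d}$, and
$$n_1(w_0)+\sum_{0<j\leq r,~w_j\ {\rm target}}n_2(w_j)~=\sum_{0<j\leq r,~w_j\ {\rm source}}n_2(w_j).\eqno(*)$$
In the code of a run, each source block is followed by a target block with the same counter values, and every target block after $w_0$ arises in this way. For a prefix of such a code, $(*)$ therefore says that $n_1(w_0)=n_2(w_r)$.

The language $L$ consists of the words of the following six types:
\begin{enumerate}
\item[(1)] the words which are not well-formed;
\item[(2)] the words beginning with a free letter, and the word $\zero$;
\item[(3)] the words beginning with a mismatch;
\item[(4)] the words beginning with a target letter, and ending either with a letter of $\Delta$ or with some $\delta_i\zero^n\one$, where $i<k$;
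\item[(5)] the words beginning with a target letter of colour in $C^+$, and ending with an indexed letter;
\item[(6)] the path words.
\end{enumerate}
In a well-formed infinite word beginning with a target letter, the prefixes of type (4) are exactly those which are followed by an indexed letter.\medskip

\noindent{\bf Claim 1.} {\it The language $L$ is in $\DOCL$.}\medskip

Indeed, the finite control recognizes the types (1), (2), (4) and (5), and checks the definition of a path word apart from $(*)$. The first letter determines the use of the counter.

If this letter is $\delta_i$, then the automaton counts the $n$ letters $\zero$ which follow, and adds $l_i(\delta)$ when it reads $\one$. If the result would be negative, then the word has type (1) anyway. The automaton waits for the next letter of index $i$, and then subtracts one for each $\zero$ of the group which follows. It enters an accepting sink if it reads a $\zero$ of this group with an empty counter, or the closing $\one$ with a nonempty counter. This recognizes type (3).

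If the first letter is a target letter, then the automaton maintains the difference between the two sides of $(*)$. The absolute value is in the counter and the sign is in the finite control. This difference changes only when a $\zero$ is read, and by at most one. It is tested on the last letter $\one$ of each source block. This recognizes type (6). The whole construction is effective in $R$ and $C^+$.\ec

Let $O$ be the set of $\gamma\in Y^\om$ which are not well-formed, or begin with a free letter, or begin with a mismatch, or begin with a target letter and contain a mismatch. This set is open. We put $F:=Y^\om\setminus O$.\medskip

\noindent{\bf Claim 2.} {\it The set $O$ is contained in $L^\infty$.}\medskip

Indeed, note first that every $\gamma\in Y^\om$ has suffixes in $L^\infty$ starting arbitrarily far. If no suffix of $\gamma$ is well-formed, then each suffix is a concatenation of words of type (1). Otherwise $\gamma$ ends with $\zero^\om$ or contains infinitely many free letters, and we use words of type (2).

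In the first three cases of the definition of $O$, all sufficiently long prefixes of $\gamma$ are in $L$, so $\gamma\in L^\infty$. In the fourth case, we may assume that $\gamma$ is well-formed. We cut it just before a mismatch. The prefix has type (4), and the suffix is in $L^\infty$ by the third case.\ec

\noindent{\bf Claim 3.} {\it Let $\gamma\in F$.\smallskip

(a) If $\gamma$ does not begin with a target letter, then $\gamma\in L^\infty\Leftrightarrow\gamma=\zero^\om$.\smallskip

(b) If $\gamma$ begins with a target letter of colour $c$, but not with a block, then $\gamma\in L^\infty\Leftrightarrow c\in C^+$.\smallskip

(c) If $\gamma$ begins with a target block $w$ of colour $c$, then $\gamma$ codes a run. If $x(\gamma)$ is the limit of $h$ along this run, then $\gamma\in L^\infty\Leftrightarrow x(\gamma)\in R_{(c,n_1(w))}$.}\medskip

Indeed, a word of $F$ beginning with $\one$ or with an indexed letter has no prefix in $L$. A well-formed word beginning with $\zero$ has only the prefix $\zero$ in $L$. If it is not $\zero^\om$, then its initial zeros are followed by $\one$, where any factorization must stop. This proves (a).

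Assume now that $\gamma$ begins with a target letter. It contains no mismatch, so those of its suffixes which do not begin with a free letter are in $F$. The first factor in a factorization of $\gamma$ over $L$ has type (4), (5) or (6). By (a), type (4) is impossible, and type (5) is possible only if the rest of $\gamma$ is $\zero^\om$.

In case (b), $\gamma$ has the form $v\delta_i\zero^\om$ and has no prefix of type (6). The equivalence follows.

In case (c), $\gamma$ does not end with $\zero^\om$, since its unfinished block would create a mismatch with the preceding block. So $\gamma$ is an infinite chain, and codes a run. The first factor of any factorization is thus a path word. The remaining suffix is again as in (c), with the same limit $x(\gamma)$, so all the factors are path words. By the meaning of $(*)$, the edge displayed at the first cut starts at $(c,n_1(w))$, and the edge displayed at each later cut starts where the previous one ends. This gives an infinite path in ${\cal G}_{x(\gamma)}$.

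Conversely, consider an infinite path from $(c,n_1(w))$. Each of its edges is displayed infinitely often, so we can select displays of its successive edges at increasing times. Cutting $\gamma$ after the corresponding source blocks factorizes it into path words.\ec

\noindent{\bf The reductions.} Let $s=(c,i)$. Start the machine in ${\sf t}_c$, with $i$ in the first counter, $h=\lambda$, and the other counters empty. Map $x$ to the code of the run which chooses the letters of $x$. This map is continuous and takes its values in $F$. By Claim 3.(c), it reduces $R_s$ to $L^\infty$.

For the other inequality, we first define a continuous map $g$ on $F$ with $g^{-1}(A)=L^\infty\cap F$. Let $F_c$ be the set of words of $F$ beginning with a target letter of colour $c$. These sets and $F\setminus\bigcup_cF_c$ form a finite partition of $F$ into relatively clopen sets, so we can treat them separately. On the last one we use Claim 3.(a), since the closed set $\{\zero^\om\}$ reduces to $A$.

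On $F_c$, it is enough to find a reduction $g_c$ to $B_c$. Let $w$ be a target block of colour $c$. The map $\gamma\mapsto x(\gamma)$ is continuous on $F\cap N_w$, the set $R_{(c,n_1(w))}$ reduces to $B_c$, and $B_c$ is pointed. So we can define $g_c$ on $F\cap N_w$ as a reduction whose values agree with $p_c$ on the first $|w|$ letters. The cylinders $N_w$ are pairwise disjoint. At the remaining points $\gamma$ of $F_c$ we set $g_c(\gamma):=p_c$, which is correct by Claim 3.(b). If $\gamma$ is such a point and $N_w$ meets $N_{\gamma|n}$, then $|w|>n$. Hence $g_c$ is continuous at $\gamma$ too.

Let $\rho$ be a continuous retraction of $Y^\om$ onto the nonempty closed set $F$ (see \cite[2.8]{K}). By Claim 2, $L^\infty=(g\circ\rho)^{-1}(A)\cup O$. Lemma \ref{absorb} gives $L^\infty\lw A$.\medskip

Finally, let $R$ be arbitrary. We remove the time bound from the definition of a good word, and let the transitions test whether the third counter codes a good word. In a block, this test must have the correct outcome. Only Claim 1 is lost.\ep

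\noindent{\bf Remark.} If we replace $(*)$ with the condition $n_1(w_0)=n_2(w_r)$, then Claims 2 and 3 are unchanged. The new language is accepted by a non-deterministic real-time automaton whose counter never increases after it has decreased. So our existence results also hold for these one-turn automata, whose languages are linear context-free.

\begin{cor}\label{classes}
Let ${\bf\Gamma}$ be $\bS_\xi$ or $\bP_\xi$, where $2\leq\xi<\om_1$. Let $R$ be an r.e.\ system whose residuals are in ${\bf\Gamma}$, one of them being ${\bf\Gamma}$-complete. From an index of $R$, one can compute an automaton for some $L\in\DOCL$ such that $L^\infty$ is ${\bf\Gamma}$-complete.
\end{cor}

\proo Let $X\subseteq2^\om$ be ${\bf\Gamma}$-complete. The set $A:=\bigcup_n\zero^n\one X$ is ${\bf\Gamma}$-complete, hence not simple, and is pointed at $\zero^\om\notin A$. We apply Proposition \ref{main} with $B_c:=A$ and $C^+=\emptyset$.\ep

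\section{Wadge degrees of $\om$-powers}

It remains to treat the simple sets. Each of them is complete for one of the classes $D_n(\bS_1)$, $\check D_n(\bS_1)$ and $D_n(\bS_1)\oplus\check D_n(\bS_1)$, where $n\in\om$ and $\oplus$ denotes gluing along a clopen partition \cite{W}. Recall that $D_n(\bS_1)$ is the class of sets whose characteristic function is the limit of guesses $g(x|j)\in\{0,1\}$ which start with $0$ and change at most $n$ times. For $\check D_n(\bS_1)$, the guesses start with $1$. The next lemma is proved in \cite{FL24}, except for the classes $D_n(\bS_1)\oplus\check D_n(\bS_1)$ with $n\geq2$ even, which are left open there.

\begin{lem}\label{finite}
Every simple set is Wadge equivalent to the $\om$-power of a regular language.
\end{lem}

\proo The empty set is $\emptyset^\infty$. For the other degrees, fix $n\in\om$ and a nonempty set $I\subseteq\{0,1\}$. Let
$$Q:=\{(m,\varepsilon)\mid m<n\wedge\varepsilon\in\{0,1\}\}\cup(\{n\}\times I),\qquad Y:=Q\cup\{\#\}.$$
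A finite or infinite concatenation $\#q_0\#q_1\ldots$ of words of $\#Q$ is {\bf legal} if each $q_{j+1}$ either equals $q_j$ or has a smaller first coordinate. Its {\bf output} is the second coordinate of the last, or eventual, $q_j$. The empty word is legal, with output $1$. Let $X$ be the set of $\gamma\in Y^\om$ whose longest legal prefix, possibly $\gamma$ itself, has output $1$.

The set $X$ contains all the words outside the cylinders $N_{\#q}$. The set $\{\gamma\mid\#(m,\varepsilon)\gamma\in X\}$ is complete for $D_m(\bS_1)$ if $\varepsilon=0$, and for $\check D_m(\bS_1)$ if $\varepsilon=1$. Indeed, the successive outputs are guesses with at most $m$ changes, and any such sequence of guesses can be copied by a legal word. So $X$ takes all the required degrees as $n$ and $I$ vary.

Let $L_1$ be the set of nonempty finite legal words with output $1$. Let $L_2$ be the set of words $vabw$, where $v$ is legal with output $1$, $a,b\in Y$, and $vab$ is not legal. The language $L:=L_1\cup L_2$ is regular. We check that $L^\infty=X$.

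Clearly $L_2Y^\om\subseteq X$. If $w\in L_1$ and $v$ is the longest legal prefix of $\gamma$, then that of $w\gamma$ is $w$ or $wv$. Hence $L_1X\subseteq X$. The longest legal prefix of a concatenation of words of $L_1$ is either the whole word or ends with one of the factors. Hence $L_1^\infty\subseteq X$. These three inclusions give $L^\infty\subseteq X$.

Conversely, let $\gamma\in X$. If $\gamma$ is legal, then it is in $L_1^\infty$. If not, then all its sufficiently long prefixes are in $L_2$. Moreover, $L_2$ contains $\#\#$ and all words of length at least two beginning with a letter of $Q$. So $\gamma$ has suffixes in $L_2^\infty$ starting arbitrarily far, and $\gamma\in L^\infty$.\ep

\noindent{\bf Proof of Theorem \ref{rec}.} Lemma \ref{finite} settles the case $\xi=1$. From a notation for $\xi\geq2$, one computes in the usual way a recursive code $T$ of rank at most $\xi$ for a $\bP_\xi$-complete set. Applied to $T$, the construction of Proposition \ref{hered} gives an r.e.\ system whose residuals are in $\bS_\xi$, one of them being $\neg P_\lambda$. If we also give the root of $T$ its equation, then Lemma \ref{scheme} gives an r.e.\ system whose residuals are in $\bP_\xi$, one of them being $P_\lambda$. Corollary \ref{classes} applies to both systems.\ep

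\noindent{\bf Proof of Theorem \ref{wadge}.} In case (b), set $A:=W^\infty$. By Lemma \ref{finite}, we may assume in all cases that $A$ is not simple. Let $(u_c)_{c\in C}$ and $(B_c)_{c\in C}$ be given by Lemma \ref{pieces}.

For (a) and (c), let $R$ be the disjoint union of the systems given by Proposition \ref{hered} for the sets $B_c$, the system for $B_c$ receiving the colour $c$. In case (a), $R$ is $\lD^1_1$.

For (b), we put $\big((c,i),u,(d,j)\big)$ in $R$ if $i<j\leq|u|$, the word $u_c$ occurs in $u$ at position $i$, and $u(i)\ldots u(j-1)\in W$. This system is $\lS^1_1$. As the $N_{u_c}$'s cover $\Si^\om$,
$$R_{(c,i)}=\{x\mid x(i)x(i+1)\ldots\in A\cap N_{u_c}\}\lw B_c.$$

In all cases, Proposition \ref{main} gives $L$ with $A\cap N_{u_c}\lw L^\infty\lw A$ for each $c$, and $L\in\DOCL$ in cases (a) and (b). Using the reduction of $A\cap N_{u_c}$ on the piece $N_{u_c}$, we get $A\lw L^\infty$.\ep

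\section{$\om$-powers of non-recursive rank}

We start with the upper bound. It rests on the ordinal rank on the complement of an $\om$-power studied by Lecomte \cite{Le}.\medskip

\noindent{\bf Notation.} Let $W$ be a language. We may assume that $\lambda\notin W$. Set $H_0:=\Si^\om$, $H_{\alpha+1}:=WH_\alpha$, and $H_\alpha:=\bigcap_{\beta<\alpha}H_\beta$ if $\alpha$ is a limit ordinal.\medskip

These sets decrease and contain $W^\infty$. By induction, $H_\alpha\in\bP_{2\cdot\alpha+1}$ if $\alpha$ is countable. If $x\notin W^\infty$, then the finite sequences of words of $W$ whose concatenation is a prefix of $x$ form a well-founded tree, and $x\in H_\alpha$ exactly when its root has rank at least $\alpha$. So $W^\infty=\bigcap_{\alpha<\om_1}H_\alpha$. If $W^\infty$ is Borel, then these trees form an analytic set of well-founded trees, so their ranks are bounded below $\om_1$. Finally, $H_\alpha=H_{\alpha+1}$ if and only if $H_\alpha=W^\infty$. Therefore
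$$W^\infty\mbox{ is Borel}~\Leftrightarrow~\exists v\in\WO~~H_{|v|}=H_{|v|+1}.\eqno(\dagger)$$
If $W$ is recursive, then $H_{|v|}$ is $\lD^1_1(v)$, uniformly in $v\in\WO$. The condition on $v$ in $(\dagger)$ is then $\lP^1_1$.\medskip

\noindent{\bf Proof of Theorem \ref{ranks}.(a).} By Theorem \ref{wadge}.(b), we may assume that $W$ is recursive. The basis theorem gives a $\lD^1_2$ witness $v$ in $(\dagger)$. The rank of $W^\infty$ is at most $2\cdot|v|+1<\delta^1_2$.\ep

We turn to the lower bound. Say that $\xi$ is {\bf attained} if both $\bS_\xi$ and $\bP_\xi$ have a complete set of the form $L^\infty$ with $L\in\DOCL$. We identify $x\in2^\om$ recursively with a sequence $\big((x)_n\big)_{n\in\om}$ of elements of $2^\om$.

\begin{lem}\label{complete}
Consider an effective scheme on $2^\om$ whose values are Borel.\smallskip

(a) If the ranks of the values form a cofinal subset of a limit ordinal $\xi$, then $\xi$ is attained.\smallskip

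(b) In any case, some upper bound of these ranks is attained.
\end{lem}

\proo (a) Let $(\nu_n)$ be a recursive list of the nodes in which each node appears infinitely often. Set
$$S:=\{x\mid\exists n~~(x)_0(n)=1\wedge(x)_{n+1}\in X_{\nu_n}\},$$
$$P:=\{x\mid\forall n~~(x)_0(n)=0\vee(x)_{n+1}\in X_{\nu_n}\}.$$
Then $S\in\bS_\xi$ and $P\in\bP_\xi$. Let $(Z_m)$ be a sequence of sets of rank less than $\xi$. By Wadge's lemma, there are distinct integers $n_m$ with $Z_m\lw X_{\nu_{n_m}}$. Use these reductions in the coordinates $n_m+1$, the characteristic function of $\{n_m\mid m\in\om\}$ in the coordinate $0$, and constants elsewhere. This reduces $\bigcup_mZ_m$ to $S$ and $\bigcap_mZ_m$ to $P$. So $S$ and $P$ are complete.

Take the disjoint union of the preimages of the scheme under the maps $x\mapsto(x)_{n+1}$, and add a node with value $S$. We get an effective scheme whose values are in $\bS_\xi$, and we apply Lemma \ref{scheme} and Corollary \ref{classes}. The same works for $P$.\smallskip

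(b) By (a), we may assume that some value $J_0$ has the largest rank $\rho$. By Theorem \ref{rec}, we may assume that $\rho\geq2$. Set
$$J_{m+1}:=\{x\mid\forall i~\exists j~~(x)_{\langle i,j\rangle}\in J_m\},$$
where $\langle\cdot,\cdot\rangle$ is a recursive pairing. All sets of rank less than $\rho$ reduce to $J_0$, so $J_1$ is $\bP_\rho$-hard. By induction, $J_{m+1}$ is $\bP_{\rho+2m}$-hard and belongs to $\bP_{\rho+2m+3}$. The preimages of the $X_\nu$'s and of the $J_m$'s under the finite compositions of the maps $x\mapsto(x)_n$ are the values of an effective scheme. Their ranks are cofinal in $\rho+\om$, so (a) applies.\ep

\noindent{\bf Notation.} We identify $2^{(\om^{<\om})}$ with $2^\om$. For $y$ in this space and $\tau\in\om^{<\om}$, set $y_\tau(\sigma):=y(\tau\sigma)$. For $\beta<\om_1$, we define
$$E_\beta:=\{y\mid\forall i~~\big(y(i)=1\vee\exists j~\exists\beta'<\beta~~y_{ij}\in E_{\beta'}\big)\}.$$

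\begin{lem}\label{hard}
The set $E_\beta$ is in $\bP_{2\cdot\beta+2}$, and is $\bP_{1+\beta}$-hard.
\end{lem}

\proo The first assertion follows by induction, and so does the fact that the zero function is in no $E_\beta$. We prove by induction that, for $Z\in\bP_{1+\beta}$, some continuous map $f$ sends $Z$ into $E_\beta$ and $\neg Z$ outside $\bigcup_{\alpha<\om_1}E_\alpha$.

If $\beta=0$, write $Z=\bigcap_iZ_i$ with $Z_i$ clopen. Set $f(x)(i)=1\Leftrightarrow x\in Z_i$, and let all the other coordinates be zero. If $\beta>0$, write $Z=\bigcap_i\bigcup_jZ_{i,j}$ with $Z_{i,j}\in\bP_{1+\beta_{i,j}}$ and $\beta_{i,j}<\beta$. Let $f_{i,j}$ be the maps given by the induction hypothesis. Set $f(x)_{ij}:=f_{i,j}(x)$, and let $f(x)$ vanish on the sequences of length at most one.\ep

A {\bf bounded family} consists of a $\lP^0_2$ set $D\subseteq2^\om$ and a recursive relation ``$m<_zn$'' with the following two properties. For $z\in D$, the relation $<_z$ is a strict partial order on $\om$. The ranks of the elements of the well-founded parts of these orders have a common countable bound. We say that these ranks {\bf occur} in the family.

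\begin{lem}\label{family}
Given a bounded family, there is an effective scheme with Borel values such that, if $\beta$ occurs in the family, then $E_\beta$ reduces to some value.
\end{lem}

\proo Write $D=\bigcap_iO_i$, where the $O_i$'s are uniformly effectively open. We work in the space of pairs $(z,y)$. The nodes are the pairs $(n,\tau)\in\om\times\om^{<\om}$, with the equations
$$(z,y)\in X_{n,\tau}\Leftrightarrow\forall i~\Big(z\in O_i\wedge\big(y(\tau i)=1\vee\exists j~\exists m<_zn~~(z,y)\in X_{m,\tau ij}\big)\Big).$$
If $z\notin D$, then $(z,y)\notin X_{n,\tau}$. Let $z\in D$. The nodes $(n,\tau)$ with $n$ in the ill-founded part of $<_z$ form a $(z,y)$-closed set, so $(z,y)\in X_{n,\tau}$ for these nodes. If $n$ has rank $\beta$, then $(z,y)\in X_{n,\tau}\Leftrightarrow y_\tau\in E_\beta$, by induction on $\beta$. This gives the reduction.

The sets $\{z\in D\mid n\mbox{ has rank }\beta\mbox{ for }<_z\}$ are Borel, by induction on $\beta$, and only countably many of them are nonempty. Hence $X_{n,\tau}$ is Borel.\ep

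The next lemma is in the spirit of the work of Sacks, Marker and Harrison-Trainor on Scott ranks, where $\delta^1_2$ appears for a similar reason (see \cite{HT}). We denote by KP the Kripke-Platek set theory with infinity, for which we refer to \cite{B}.

\begin{lem}\label{models}
Each $\alpha<\delta^1_2$ occurs in some bounded family.
\end{lem}

\proo Let $w\in\WO$ be $\lD^1_2$, with $|w|>\alpha$. As $\{w\}$ is $\lS^1_2$, there are trees $T(x,y)$, uniformly recursive in the reals $x,y$, such that $x=w$ if and only if $T(x,y)$ is well-founded for some $y$. Let $\varphi$ be the $\Si_1$ sentence of set theory asserting the existence of reals $x,y$, of a rank function on $T(x,y)$, and of an isomorphism from the order coded by $x$ onto an ordinal. Every transitive model of ${\rm KP}+\varphi$ contains $\alpha$.

Let $\psi$ be the $\Si_1$ sentence ``there is a transitive set satisfying ${\rm KP}+\varphi$''. It is true, with a countable witness. Let $M$ be a countable witness of least rank. Then $\alpha\in M$, and $M$ satisfies ${\rm KP}+\neg\psi$ by minimality.

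By the L\'evy-Shoenfield absoluteness theorem, $\psi$ has a witness in a countable level ${\bf L}_\theta$ of the constructible hierarchy, where $\theta>\om$. Suppose that a model of KP has a well-founded ordinal of rank $\theta$. Then it is an $\om$-model, and its well-founded part, identified with a transitive set, includes ${\bf L}_\theta$. So this model satisfies $\psi$. Consequently, the well-founded ordinals of any model of ${\rm KP}+\neg\psi$ have rank less than $\theta$.

Let $D$ be the set of elementary diagrams of the models of ${\rm KP}+\neg\psi$ with universe $\om$. Tarski's truth conditions show that $D$ is $\lP^0_2$. Let $m<_zn$ mean that the sentence ``$n$ is an ordinal and $m\in n$'' belongs to $z$. This is a bounded family, and a copy of $M$ shows that $\alpha$ occurs in it.\ep

\noindent{\bf Proof of Theorem \ref{ranks}.(b).} Let $\alpha<\delta^1_2$. Lemmas \ref{hard}, \ref{family} and \ref{models} give an effective scheme with Borel values, one of which has rank at least $\alpha$. By Lemma \ref{complete}.(b), some $\xi\geq\alpha$ is attained. By Theorem \ref{ranks}.(a), $\xi<\delta^1_2$.

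Harrison \cite{H} constructed a recursive linear order on $\om$ whose well-founded part has type $\ck$. Take this order for $<_z$, for every $z\in D:=2^\om$. Each value of the scheme of Lemma \ref{family} is then either the whole space, or Wadge equivalent to some $E_\beta$ with $\beta<\ck$, and all these $\beta$ appear. By Lemma \ref{hard}, the ranks of the values form a cofinal subset of $\ck$. So $\ck$ is attained, by Lemma \ref{complete}.(a).\ep

\section{Ranks which do not occur}

\noindent{\bf Notation.} Let $W$ be a recursive language. For countable ordinals $\xi\geq1$ and $\alpha$, we write ${\rm Sep}(\xi,\alpha)$ if there is $X\in\bP_\xi$ with $W^\infty\subseteq X\subseteq H_\alpha$.\medskip

Let $w,v\in\WO$ code $\xi$ and $\alpha$. By Theorem \ref{louveau}, we may require that $X$ has a $\lD^1_1(w,v)$ code of rank at most $\xi$. Being a code of rank at most $|w|$ for a set between $W^\infty$ and $H_{|v|}$ is a $\lP^1_1$ condition, and $\lP^1_1$ is closed under existential quantification over $\lD^1_1(w,v)$ reals \cite[4D.3]{Mo}. Hence the relation ``$w,v\in\WO$ and ${\rm Sep}(|w|,|v|)$'' is $\lP^1_1$, uniformly in an index of $W$.

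The proof of the next lemma uses Stern's method of counting Borel sets of bounded rank in generic extensions \cite{St} (see also \cite{Hj}).

\begin{lem}\label{stern}
The set $W^\infty$ is in $\bP_\xi$ if and only if ${\rm Sep}(\xi,\alpha)$ holds for every $\alpha<\om_1$.
\end{lem}

\proo The direct implication is clear. For the converse, it suffices to prove that $W^\infty$ is Borel, since it is then equal to some $H_\alpha$. Our hypothesis is $\lP^1_2$ in a code for $\xi$, and this conclusion is $\lS^1_2$ by $(\dagger)$. By Shoenfield's theorem, the hypothesis holds in all generic extensions, and it is enough to obtain the conclusion in one of them.

We use codes with possibly uncountable branching. Let $K_0$ be the set of finite descriptions $\kappa$ of clopen sets $[\kappa]$. For $0<\eta\leq\xi$, let $K_\eta$ consist of the elements of $K_0$ and of formal symbols $\langle S\rangle$, for $S\subseteq\bigcup_{\zeta<\eta}K_\zeta$. We set $[\langle S\rangle]:=\bigcap_{\kappa\in S}\neg[\kappa]$. The sets $K_\eta$ are formed in the ground model ${\bf V}$, and $[\kappa]$ can be interpreted in any extension.\medskip

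\noindent{\bf Claim.} {\it For each infinite ordinal $\alpha$, there is $\kappa\in K_\xi$ such that $W^\infty\subseteq[\kappa]\subseteq H_\alpha$ holds in every generic extension.}\medskip

Indeed, let $\mathbb P:=\alpha^{<\om}$ be the forcing which makes $\alpha$ countable. There is a name $\dot T$ for a Borel code of rank at most $\xi$ such that $\mathbb P$ forces $W^\infty\subseteq P_\lambda\subseteq H_\alpha$. Say that $(p,\tau)$ is {\bf decided} if $p$ forces $\tau\in\dot T$, decides the rank of $\tau$, and decides its label if this rank is $0$. For such a pair, with decided rank $\eta$, we define $\kappa(p,\tau)\in K_\eta$ by induction on $\eta$. If $\eta=0$, then it is the label. Otherwise
$$\kappa(p,\tau):=\big\langle\{\kappa(q,\tau n)\mid n\in\om\wedge q\leq p\wedge(q,\tau n)\mbox{ is decided}\}\big\rangle.$$
Let ${\bf V}'$ be any generic extension, and let $x$ be an infinite word in ${\bf V}'$. Then
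$$x\in[\kappa(p,\tau)]~\Leftrightarrow~p\mbox{ forces over }{\bf V}'\mbox{ that }x\in P_\tau.$$
This is clear if $\eta=0$. If $\eta>0$, then $p$ forces $x\in P_\tau$ exactly when, for each $n$, no $q\leq p$ forces $x\in P_{\tau n}$. The conditions $q$ with $(q,\tau n)$ decided are dense below $p$, so the induction hypothesis applies.

If $G$ is $\mathbb P$-generic over ${\bf V}'$, then it is generic over ${\bf V}$. The inclusions $W^\infty\subseteq P_\lambda\subseteq H_\alpha$ hold in ${\bf V}[G]$. They are $\lP^1_1$ in the Borel code and a code for $\alpha$, so they hold in ${\bf V}'[G]$. Moreover, membership of $x$ in $W^\infty$ or in $H_\alpha$ is absolute. So we can take $\kappa:=\kappa(p,\lambda)$, for any decided pair $(p,\lambda)$.\ec

Since $K_\xi$ is a set, a single $\kappa$ satisfies the claim for unboundedly many ordinals $\alpha$. As the $H_\alpha$'s decrease, it does so for all of them. Pass to a generic extension in which $\kappa$ is hereditarily countable. There, $[\kappa]$ is a Borel set and equals $W^\infty$.\ep

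\noindent{\bf Proof of Theorem \ref{ranks}.(c).} By Theorem \ref{wadge}.(b), it is enough to consider the languages in $\DOCL$. Let $(W_e)_{e\in\om}$ be an effective list of them. The relation
$$w\in\WO~\wedge~|w|\geq1~\wedge~W_e^\infty\in\bP_{|w|}$$
is $\lP^1_2$ in $(e,w)$, by Lemma \ref{stern}. It is also $\lS^1_2$, since its last clause says that some $v\in\WO$ satisfies $H_{|v|}=H_{|v|+1}$ and ${\rm Sep}(|w|,|v|)$, for the language $W_e$.

Fix $\alpha<\delta^1_2$. Consider the set of pairs $(w,w')\in\WO^2$ such that $|w|>\alpha$, $|w'|=|w|+2$, and
$$\forall e\in\om~~\big(W_e^\infty\in\bP_{|w'|}\Rightarrow W_e^\infty\in\bP_{|w|}\big).$$
As $\alpha$ has a $\lD^1_2$ code, this set is $\lS^1_2$. It is nonempty, because the ranks of the countably many Borel sets among the $W_e^\infty$'s are bounded below $\om_1$. So it has a $\lD^1_2$ element $(w,w')$. Then $\xi:=|w|+1$ lies strictly between $\alpha$ and $\delta^1_2$. A set of rank $\xi$ is in $\bP_{|w'|}$ and not in $\bP_{|w|}$, so no $W_e^\infty$ has rank $\xi$.\ep

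\end{document}
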